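\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Polyakov Loops, Chiral Symmetry and Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With light fundamental quarks the Polyakov loop is not an order parameter, and it responds to the chiral transition only through its interactions. We prove an exact lower bound on this response. If the source of an operator drives a reflection positive lattice theory out of a massive phase, then near the transition the connected correlator of that operator exceeds ${\rm const}\cdot L^{-6}$ halfway across a periodic box of side $L$. Its screening mass is at most twice the gap, and so vanishes at a continuous transition. The bound holds in staggered lattice QCD at every gauge coupling and assumes no universality class. For fundamental quarks the loop can therefore stay screened only if its source does not move the transition at all. We exclude this in the effective theory of M\'ocsy, Sannino and Tuominen, where a finite screening mass had been predicted, and in a strongly coupled $U(N)$ gauge theory. For adjoint quarks we obtain the same bound for each order parameter at the transition of the other.
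\end{abstract}

In \cite{MST,MSTlong} M\'ocsy, Sannino and Tuominen asked how much a field that is not an order parameter can reveal about a phase transition. The main example in QCD is the Polyakov loop $\ell$, whose center symmetry is broken by fundamental quarks. Their answer rests on a cubic coupling between the loop and the square of the chiral field. At tree level it makes the loop rise as the condensate melts. A resummation of bubble graphs then gives a screening mass that drops by a finite amount, from which they concluded that the correlation length of the loop stays finite. For adjoint quarks they predicted a similar drop in each order parameter at the transition of the other.

Other work points to a stronger effect. Hatta and Fukushima \cite{HF} argued from hyperscaling that the electric glueball becomes massless at a critical deconfinement transition, and that a field mixes with the critical mode when the transition line is tilted against its source. Clarke et al.\ \cite{Clarke} treated the loop as an energy-like operator of the chiral critical point and found agreement with their simulations. The link also appears at strong coupling \cite{SC}. These results rely on approximations, scaling hypotheses or numerical data. We know of no proof that the loop must become long ranged, either in a gauge theory or in the effective theory.

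Here we give a proof from reflection positivity. It has two ingredients. The first is that the change in the partition function under a doubling of the box detects whether a theory is massive. This is the purity bootstrap of \cite{Haldane}, extended to higher dimensions in \cite{Grover}. The second is the new step: the derivative of this quantity with respect to a coupling is bounded by the long distance correlator of the single operator that multiplies the coupling. An operator with short range correlations thus cannot carry the theory out of a massive phase. The resulting bounds reproduce the two-particle threshold and the power law expected from scaling, without assuming either.

Our lower bounds concern correlators in periodic boxes, and by screening we mean exponential decay that is uniform in the box size and over an interval of couplings. The mass computed in \cite{MST,MSTlong} is read off the propagator at zero momentum. That quantity may well stay finite, but it does not give the range of the correlations.

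\section{Transfer of Information}
\label{general}

Consider a lattice theory in periodic spatial boxes $\Lambda$ with even sides and $|\Lambda|$ sites. The time extent is fixed. We use three properties, which are verified for QCD in the next section.
\begin{enumerate}
\item[(a)] The partition function is symmetric in the three sides. For a given cross section, $Z=\Tr\T^{k}$, where $2k$ is the third side and $\T\ge0$ is a trace class operator that propagates through a block of two slices.
\item[(b)] A real observable $A$ in a block is inserted by replacing $\T$ with an operator $\T_A$. Its mirror image $\theta A$ is inserted by $\T_A^\dagger$.
\item[(c)] There are a coupling $s$ and a real observable $O$ such that, in every box, $\partial_s\ln Z=|\Lambda|\,(\langle O\rangle_\Lambda+c(s))$.
\end{enumerate}
We call $O$ conjugate to $s$. We call $A$ bounded by $\alpha_A$ if the Schatten norms obey $\|\T_A\|_k\le\alpha_A\|\T\|_k$ for all even $k$.

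Let $t_0\ge t_1\ge\dots$ be the nonzero eigenvalues of $\T$ and let $p_n=t_n^k/Z$. If $\Lambda'$ is $\Lambda$ with its third side doubled, the purity and the defect of $\Lambda$ are
\begin{equation}
R=\frac{Z(\Lambda')}{Z(\Lambda)^2}=\sum_np_n^2\le p_0,\qquad \delta=-\ln R\ge0 .
\end{equation}
From now on $L=4,8,16,\dots$. For the boxes $\Lambda_0=(L,L,L)$, $\Lambda_1=(2L,L,L)$ and $\Lambda_2=(2L,2L,L)$ we have
\begin{equation}
\Delta(L)\equiv8\ln Z(L,L,L)-\ln Z(2L,2L,2L)=4\delta(\Lambda_0)+2\delta(\Lambda_1)+\delta(\Lambda_2).
\label{Delta}
\end{equation}
Let $\xi$ be the least $L$ with $\Delta(L)<1/200$, and put $\xi=\infty$ if there is none. A point in coupling space is \emph{massive} if $\xi<\infty$. Such points form an open set. The gap is $\mu=\liminf_L[-L^{-1}\ln\Delta(L)]$ at massive points, and $\mu=0$ elsewhere. We first justify these names.

\paragraph{Doubling the box.}
This step is the argument of \cite{Haldane,Grover}, repeated to fix the constants. Suppose a box has defect $\delta\le1/2$ along some axis. Then $x=(1-p_0)/p_0\le e^\delta-1\le1.3\,\delta$. After that axis is doubled the largest weight is at least $1/(1+x^2)$, so the new defect is at most $2x^2\le4\delta^2$.

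The numbers $z_{ijl}=2^{-i-j-l}\ln Z(2^iL,2^jL,2^lL)$ are nonincreasing in each index, and $\Delta\equiv\Delta(L)=8(z_{000}-z_{111})$. Also $\Delta(2L)=4\delta_1+2\delta_2+\delta_3$, with
\[
\delta_1=16(z_{111}-z_{211}),\qquad\delta_2=32(z_{211}-z_{221}),\qquad\delta_3=64(z_{221}-z_{222}).
\]
These three defects arise by doubling from
\begin{gather*}
8(z_{011}-z_{111})\le\Delta,\qquad16(z_{201}-z_{211})\le2\Delta+\delta_1,\\
32(z_{220}-z_{221})\le4\Delta+2\delta_1+\delta_2 .
\end{gather*}
For $\Delta<1/200$ we find in turn $\delta_1\le4\Delta^2$, $\delta_2\le17\Delta^2$ and $\delta_3\le69\Delta^2$. Hence $\Delta(2L)\le120\,\Delta(L)^2$, and by iteration
\begin{equation}
\Delta(L)\le\frac1{120}\Big(\frac35\Big)^{L/\xi}\quad(L\ge\xi),\qquad\mu\ge\frac1{2\xi}.
\label{boot}
\end{equation}

\paragraph{Decay in a massive phase.}
Ratios of partition functions control correlators through H\"older's inequality, as in \cite{TY}. Work in the cube with $L\ge\xi$ and normalize $Z=1$. Split $\T=\T_0+\T_\perp$, where $\T_0$ has rank one and eigenvalue $t_0$. Then $\|\T_\perp\|_k^k=\eta$, with $\eta=1-p_0\le\Delta$. Take bounded observables $A,B$ at distance $r$ along the axis, $3<r\le L/2$. We have $\langle AB\rangle=\Tr\T_A\T^i\T_B\T^j$ with $i+j=k-2$ and $i,j\ge(r-3)/2$.

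Replacing $\T$ by $\T_0$ here changes the trace by at most $\alpha_A\alpha_B(\eta^{i/k}+\eta^{j/k})$. The same replacement changes $\langle A\rangle\langle B\rangle$ by at most $2\alpha_A\alpha_B\eta^{1-1/k}$. The two resulting expressions differ by at most $\alpha_A\alpha_B\eta$. Therefore
\begin{equation}
|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le5\alpha_A\alpha_B\,\Delta(L)^{(r-3)/L}.
\label{decay}
\end{equation}
In the infinite volume limit every bounded observable thus has screening mass at least $\mu$. By (\ref{boot}) and (\ref{decay}), long range order of any such observable implies $\xi=\infty$.

\paragraph{Changing the coupling.}
Let $C(\Lambda)=\langle O\,\theta O\rangle-\langle O\rangle^2$, with the mirror image placed half a period away along the third axis. Put $\tilde\T=\T_O-\langle O\rangle_\Lambda\T$, and define $b_n={\rm Re}\,\tilde\T_{nn}/t_n$ in the eigenbasis of $\T$. Keeping only the diagonal terms of a positive sum gives
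\begin{equation}
C(\Lambda)=\frac1Z\sum_{n,n'}|\tilde\T_{nn'}|^2(t_nt_{n'})^{k/2-1}\ge\sum_np_nb_n^2 .
\label{diag}
\end{equation}
The boxes $\Lambda$ and $\Lambda'$ have the same $\T$ and $\T_O$, so
\[
\sum_np_nb_n=0,\qquad\langle O\rangle_{\Lambda'}-\langle O\rangle_\Lambda=\frac1R\sum_np_n^2b_n .
\]
Property (c) now yields $\partial_sR=2|\Lambda|\sum_np_n(p_n-R)b_n$. Since $\sum_np_n(p_n-R)^2=\sum_np_n^3-R^2\le R(1-R)$, the Schwarz inequality and (\ref{diag}) give
\begin{equation}
|\partial_sR|\le2|\Lambda|\sqrt{R(1-R)\,C(\Lambda)} .
\label{key}
\end{equation}
This has the form of a Cram\'er--Rao inequality: the correlator bounds the information about $s$ held in the spectrum of $\T$. A similar Schwarz estimate, applied to disorder, underlies the exponent inequality of \cite{CCFS}.

Let $C_L$ be the largest value of $C$ on the three boxes $\Lambda_i$, and let $u_L$ be the largest value of $\sqrt{1-R}$ on them. From (\ref{key}) and (\ref{Delta}),
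\begin{equation}
|u_L(s_1)-u_L(s_0)|\le4L^3\int_{[s_0,s_1]}\sqrt{C_L}\,ds,\qquad u_L^2\le\Delta(L)\le-7\ln(1-u_L^2).
\label{u}
\end{equation}
We say that $O$ is \emph{screened with mass $M>0$} on an interval if $C_L(s)\le{\rm const}\cdot e^{-ML/2}$ there for all $L$. We can now state the main result.

\medskip\noindent{\bf Theorem.} {\it Assume {\rm(a)--(c)}.
\begin{enumerate}
\item[\rm(i)] If $s_0$ is massive and $s_1$ is not, then for every $L\ge8\xi(s_0)$
\begin{equation}
\int_{[s_0,s_1]}\sqrt{C_L(s)}\,ds\ge\frac1{300\,L^3}.
\label{main}
\end{equation}
\item[\rm(ii)] If $O$ is screened with mass $M$ on an interval, then $\min(\mu,M/2)$ is constant on it. Hence either $\mu$ does not depend on $s$ there, or $M\le2\inf\mu$.
\item[\rm(iii)] If $\xi(s_c)=\infty$ and $\xi(s)\le B|s-s_c|^{-\nu}$ on one side of $s_c$, then for every large $L$ there is an $s$ on that side, within $(8B/L)^{1/\nu}$ of $s_c$, at which $C_L(s)\ge{\rm const}\cdot L^{-2(3-1/\nu)}$.
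\end{enumerate}}

For (i), equations (\ref{boot}) and (\ref{u}) give $u_L(s_0)\le[(3/5)^8/120]^{1/2}<0.012$. At $s_1$ we have $\Delta(L)\ge1/200$, so $u_L(s_1)>0.026$. The first inequality in (\ref{u}) then gives (\ref{main}). For (ii), note from (\ref{u}) that $\mu$ is also the decay rate of $u_L^2$, and that $u_L$ varies over the interval by $O(L^3e^{-ML/4})$. Thus $\mu(s)\ge\min(\mu(s'),M/2)$ for any two points $s,s'$. For (iii), apply (i) with $s_1=s_c$ and $|s_0-s_c|=(8B/L)^{1/\nu}$. This completes the proof.

\medskip
By (i), $O$ is not screened in any neighborhood of a point where the $s$ axis leaves the massive phase, whatever the order of the transition. If the transition is continuous, in the sense that the screening mass of the order parameter tends to zero, then $\mu\to0$ and (ii) forces $M\to0$ already from the massive side. The factor two is optimal: a free field with $O=\phi^2$ has $M=2\mu$. The power in (iii) is the one that hyperscaling assigns to an energy operator.

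There is also a version of (ii) at single couplings. Define $M(s)=\liminf_L[-(2/L)\ln C_L(s)]$, and suppose $\mu$ is continuous and constant on no subinterval. Then $M(s)\le2\mu(s)$ on a dense set. Otherwise some closed interval is covered by the countably many closed sets on which $2\mu\le q-1/n$ and $C_L\le e^{-qL/2}$ for all $L\ge n$, with $q$ rational and $n$ a positive integer. By Baire's theorem one of these sets contains an interval, and (ii) makes $\mu$ constant there.

\section{Fundamental Representation}
\label{fundamental}

Take gauge group $SU(N)$ or $U(N)$, an even number $N_t$ of time slices, and the Wilson action $S_g$ with any $\beta\ge0$. With $P_x$ the temporal holonomy and $\ell_x={\rm Re}\Tr P_x/N$,
\begin{equation}
Z=\int dU\,e^{-S_g+h\sum_x\ell_x}\det(D+m).
\label{QCD}
\end{equation}
The source $h$ is the leading center breaking effect of an extra heavy flavor. The operator $D$ is the staggered Dirac operator with antiperiodic boundary conditions, hopping $1$ in space and hopping $\gamma$ in time. The quarks may belong to any representation $\rho$. For several staggered fields one takes tensor products in what follows.

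We construct $\T$ along the usual lines \cite{OS}. Choose the staggered phase along the third axis to be $1$. Other choices differ by signs at the sites, so $Z$ is symmetric in the axes. In slice $n$ the diagonal block of $D+m$ is $m+(-1)^nD'[U_n]$, with $D'$ anti-Hermitian. Let $V_n$ be the links from slice $n$ to slice $n+1$, in the representation $\rho$. The reduction formula for block tridiagonal determinants \cite{red} reads
\begin{gather*}
\det(D+m)=\Big(\prod_n\det V_n^{-1}\Big)\det\Big[1+\prod_n\tau_n\,(V_n\oplus V_n)\Big],\\
\tau[U]=\begin{pmatrix}m+D'[U]&1\\1&0\end{pmatrix},
\end{gather*}
where $\tau_n=\tau[U_n]$ for even $n$ and $\tau_n=\tau[U_n]^\dagger$ for odd $n$. Now use $\det(1+X)=\Tr\Gamma(X)$, where $\Gamma(X)$ is the action of $X$ on the fermionic Fock space.

The Hilbert space consists of square integrable functions of the links in a slice, with values in this Fock space. Gauge transformations act on the Fock factor by the unitary operators $\det V^{-1}\,\Gamma(V\oplus V)$. Integrating over $V_n$ therefore produces the projector $\Pi$ on gauge invariant states. The plaquettes between two slices give the Wilson kernel $K$, which is positive, has finite trace and commutes with $\Pi$. Let $E$ be multiplication by $\Gamma(\tau[U])$ and by the terms of $e^{-S_g+h\sum\ell}$ that lie in the slice. Then (a) holds with
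\begin{equation}
\T=W^\dagger W,\qquad W=(K\Pi)^{1/2}E\,(K\Pi)^{1/2}.
\end{equation}

A gauge invariant function $A$ of the links is inserted into these kernels. Taking the adjoint exchanges the two slices, which is (b). The norm $\|\T_A\|_k^k=\Tr(\T_A^\dagger\T_A)^{k/2}$ is a path integral with $k$ insertions. Since the staggered determinant is nonnegative, $A$ is bounded by $\sup|A|$. For $\sigma_x=\bar\psi\psi(x)$ we differentiate in a local mass, using
\[
\begin{pmatrix}m+D'&1\\1&0\end{pmatrix}=\begin{pmatrix}D'&1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\m&1\end{pmatrix}.
\]
This gives $\T_\sigma=\T\hat\sigma$ in the even slice and $\hat\sigma^\dagger\T$ in the odd one. Here $\hat\sigma$ is a gauge invariant sum of $\dim\rho$ fermion bilinears of norm one, so $\sigma_x$ is bounded too. By translation invariance, (c) holds for the pairs
\[
(s,O)=(h,\ \ell),\qquad(\beta,\ \text{plaquette}),\qquad(m,\ \bar\psi\psi),
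\]
the last two operators being summed over time. For the loop, $C_L$ is the connected correlator at distance $L/2-1$.

The theorem thus applies to (\ref{QCD}) at all couplings, and a point with chiral long range order is never massive. At fixed $N_t$ the temperature is set by $\beta$. If heating leads from the broken phase to a massive plasma, the plaquette correlator obeys (\ref{main}), so the scalar glueball channel cannot stay screened.

For the Polyakov loop, suppose it is screened throughout a rectangle of the $(\beta,h)$ plane around the chiral transition at $h=0$. By (ii), whether a point of the rectangle is massive does not depend on $h$. \emph{The loop can stay screened only if the boundary of the massive phase lies at exactly the same $\beta$ for all small $h$.} A vanishing cubic coupling at $h=0$ would not be enough. Within the scaling description, the nonzero amplitude fitted in \cite{Clarke} is numerical evidence that the boundary does move. For massive quarks, (ii) and (\ref{decay}) give $M\le2m_\pi$ on any $h$ interval where the gap is not constant, with $m_\pi$ the pion screening mass.

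\medskip
In the effective theory of \cite{MST} no such input is needed. We put it on the cubic lattice with the action $\frac12\sum_{\langle xy\rangle}[(\phi_x-\phi_y)^2+(\chi_x-\chi_y)^2]+\sum_xU(\phi_x,\chi_x)$, where
\begin{equation}
U=\frac{m^2}2\phi^2+\frac\lambda4(\phi^2)^2+g_0\chi+\frac{m_\chi^2}2\chi^2+\frac{g_3}3\chi^3+\frac{g_4}4\chi^4+(g_1\chi+g_2\chi^2)\phi^2 .
\label{eff}
\end{equation}
Here $\chi$ stands for the loop and $\phi=(\sigma,\pi^a)$ has any number $n$ of components. Two-color QCD corresponds to $n=6$, and ordinary two-flavor QCD to $n=4$. Properties (a) and (b) follow as before, with no fermions and a Gaussian kernel $K$. We consider two stable cases:
\begin{enumerate}
\item[(I)] the linearized theory used in \cite{MST}, with $g_2=g_3=g_4=0$, $g_1\ne0$, $m_\chi^2>0$ and $\lambda>2g_1^2/m_\chi^2$;
\item[(II)] the full theory, with $\lambda,g_4>0$, $g_2\ge0$, and either $g_1>0$ or $g_2>0$.
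\end{enumerate}

In both cases there is chiral order when $m^2$ is sufficiently negative. The infrared bound \cite{FSS} states that, for any single site potential,
\[
\langle\phi_x^2\rangle\le\langle\bar\phi^{\,2}\rangle+\frac n{|\Lambda|}\sum_{p\ne0}\frac1{\omega(p)},\qquad\omega(p)=2\sum_i(1-\cos p_i),
\]
where $\bar\phi$ is the volume average. The last term stays bounded in large cubes. Restricting the fields to a unit neighborhood of a large constant shows that $|\Lambda|^{-1}\ln Z$ grows faster than linearly in $|m^2|$, uniformly in $\Lambda$. By convexity $\langle\phi_x^2\rangle\to\infty$ uniformly as $m^2\to-\infty$, so $\langle\bar\phi^{\,2}\rangle$ stays away from zero. Convexity in $\lambda$ also bounds $\langle(\phi_x^2)^2\rangle$ uniformly in $\Lambda$. The order therefore survives when $\phi$ is cut off at large $|\phi|$ to make it a bounded observable, and $\xi=\infty$.

In case (I) the temperature enters through $m^2$. Integration by parts in $\chi$ gives, in every box,
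\begin{equation}
\langle\chi\rangle=-\frac{g_0+g_1\langle\phi^2\rangle}{m_\chi^2},\qquad\partial_{m^2}\ln Z=\frac{|\Lambda|}{2g_1}\big(m_\chi^2\langle\chi\rangle+g_0\big).
\end{equation}
The first equation is the exact form of the tree level relation in \cite{MST}. The second says that the loop itself is conjugate to the temperature. As $m^2\to\infty$ in a fixed box, dominated convergence shows that $(m^2/2\pi)^{n|\Lambda|/2}Z$ tends to the partition function of the free massive field $\chi$. For that field $\Delta(L)\to0$, because Riemann sums of the analytic function $\ln(m_\chi^2+\omega(p))$ converge exponentially. All large $m^2$ are therefore massive.

Let $m_c^2$ be the largest value of $m^2$ with $\xi=\infty$, and let $C_L^\chi$ be the correlator of $\chi$. For every $m_0^2>m_c^2$ and every $L\ge8\xi(m_0^2)$ we obtain
\begin{equation}
\int_{m_c^2}^{m_0^2}\sqrt{C^\chi_L}\;dm^2\ge\frac{|g_1|}{150\,m_\chi^2\,L^3}.
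\label{effbound}
\end{equation}
However heavy the field $\chi$ is, and however small $g_1\ne0$ is, the loop is not screened at the transition.

In case (II), start from an ordered point and take $s=-g_0$, $O=\chi$. Write $Z=z^{|\Lambda|}\,\mathbb E\,e^{-G}$. Here $z=\int e^{-U}$, the average is in the product of the measures $e^{-U}/z$, and $G\ge0$ is the gradient term. As $g_0\to-\infty$, the minimum $\chi_*$ of the potential tends to $+\infty$, and so do the curvatures in $\chi$ and $\phi$ at $(\phi,\chi)=(0,\chi_*)$. The single site measure concentrates there with vanishing width. Hence $\mathbb E\,e^{-G}\to1$ in a fixed box and $\Delta(4)\to0$. Raising the loop thus restores chiral symmetry, and (\ref{main}) holds for $\chi$ at a finite value of $g_0$.

\section{Strong Coupling}
\label{strong}

We now remove the remaining input in a gauge theory. Take (\ref{QCD}) with group $U(N)$, $N\ge3$, one massless fundamental staggered field, $\beta=0$ and $N_t=2$. The temperature increases with $\gamma$.

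Each spatial link integrates to $B(\sigma_x\sigma_y)$, where \cite{RW}
\[
B(t)=\sum_{k=0}^Nw_kt^k,\qquad w_k=\frac{(N-k)!}{N!\,k!},
\]
and the Berezin integral sends $\sigma^k$ to $N!\,\delta_{kN}$. The two temporal links at $x$ enter only through $\gamma(1+P_x)U^\dagger$, with $U$ Haar distributed. By Schur orthogonality they integrate to
\[
\sum_{j=0}^Nw_ja_j(\sigma_{x,0}\sigma_{x,1})^j,\qquad a_j=\gamma^{2j}\binom Nj^{-1}\langle e_j\rangle_h .
\]
Here $e_j$ is the $j$th elementary symmetric function of the eigenvalues of $(1+P)^\dagger(1+P)$, and $\langle\cdot\rangle_h$ is the average in the normalized measure proportional to $e^{h\ell}dP$. The normalization does not affect $\Delta$. So $Z$ is a positive sum over occupation numbers, $k_e$ on spatial edges and $j_x$ on temporal ones, which add up to $N$ at each vertex.

The functions $e_0,\dots,e_N$ are linearly independent. There is therefore a unique combination $f(P)$ of them with $\langle fe_j\rangle_0=j\langle e_j\rangle_0$ for all $j$. At $h=0$, inserting $f(P_x)$ is the same as inserting $j_x$, so $f(P)$ is conjugate to $\ln\gamma^2$.

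As $\gamma\to\infty$ at fixed $h$, the configuration with all $j_x=N$ dominates in a fixed box. Then $Z/a_N^{|\Lambda|}\to1$ and $\Delta(4)\to0$, so the theory is massive.

Next we show that chiral symmetry is broken when $a=\max_{j\ge1}a_j$ is small. This happens as $\gamma\to0$, and also as $h\to-\infty$ at fixed $\gamma$, since then $P\to-1$. We follow the method of Salmhofer and Seiler \cite{SS}, with a sharper local estimate that works in three spatial dimensions. In the cube $\Lambda_0$, fix a vertex $x$ in the time slice $0$. Since $w_{k-1}/w_k=k(N-k+1)$,
\[
Y\equiv\frac1N\sum_{y\sim x}\langle\sigma_x\sigma_y\rangle=\frac1N\sum_{e\ni x}\langle k_e(N-k_e+1)\rangle,
\]
with the sums running over the six spatial neighbors.

\paragraph{Lower bound on $Y$.}
There are at most $(N+1)^{7|\Lambda|}$ configurations. One with $r$ occupied temporal edges has weight at most $a^r(N!)^{2|\Lambda|}$, and $Z\ge1$. Jensen's inequality for $\langle a^{-r}\rangle$ gives ${\rm Prob}(j_x\ge1)=O(1/|\ln a|)$ uniformly in $L$. Choose $a$ so that this probability is below $0.01$.

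Let $q$ be the probability that a given spatial edge is saturated, $k_e=N$. This event is represented by the insertion $w_N(\sigma_x\sigma_y)^N$. All bond weights have nonnegative coefficients, so reflections in planes between sites are positive. Hence two given opposite edges of a spatial plaquette are both saturated with probability at least $q^2$.

Because $w_kw_{N-k}=w_N$, these two edges can be replaced, with no change of weight, by the occupations $k,N-k,k,N-k$ around the plaquette, for $1\le k\le N-1$. The resulting events, for the twelve plaquettes at $x$, are disjoint from each other and from saturation at $x$. Thus $6q+12(N-1)q^2\le1$, which gives $6q<0.69$ for $N\ge3$.

When $j_x=0$, the sum $\sum_ek_e(N-k_e+1)$ equals $N$ if an edge at $x$ is saturated, and is at least $3N-2$ otherwise. Therefore
\begin{equation}
Y\ge0.99+\tfrac43(0.99-0.69)=1.39 .
\label{Ylow}
\end{equation}

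\paragraph{Upper bound on $Y$.}
Write $B(t)=e^{t/N}\sum_id_it^i$. The relation $NB'-tB''=B$, valid below order $t^N$, gives $d_0=1$, $d_1=0$ and
\[
(i+1)(N-i)\,d_{i+1}=\frac{2i}Nd_i+\frac{d_{i-1}}{N^2}\qquad(1\le i<N).
\]
So $d_i\ge0$ for $i\le N$, and higher powers of $\sigma_x\sigma_y$ vanish. Up to site factors, each bond is thus $e^{-(\sigma_x-\sigma_y)^2/2N}$ times a reflection positive weight. Gaussian domination \cite{FSS,SS} then applies: shifting $\sigma_x$ by real numbers in the Gaussian factors of slice $0$ cannot increase $|Z|$. To second order in the shift this says that $S(p)=\sum_ye^{ipy}\langle\sigma_0\sigma_y\rangle$, summed over slice $0$, obeys $S(p)\le N/\omega(p)$ for $p\ne0$.

Chiral symmetry makes $\langle\sigma_0\sigma_y\rangle$ vanish at even $y$, so $S$ changes sign under $p\to p+(\pi,\pi,\pi)$. With $c(p)=\frac13\sum_i\cos p_i$ it follows that
\begin{equation}
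Y=\frac{12}{NL^3}\sum_{c(p)>0}c(p)S(p)\le\frac{12\,S(0)}{NL^3}+\int\frac{d^3p}{(2\pi)^3}\frac{|c|}{1-|c|}+o(1).
\label{Yup}
\end{equation}
The integrand equals $2c^2/(1-c^2)+|c|/(1+|c|)$. The first term integrates to $2(I-1)$, where $I=\int\!\frac{d^3p}{(2\pi)^3}(1-c)^{-1}=1.5163\ldots$ is Watson's integral \cite{Watson}. By concavity and $\int\!\frac{d^3p}{(2\pi)^3}c^2=1/6$, the second contributes at most $1/(1+\sqrt6)$. The total is less than $1.33$.

\medskip
Comparing (\ref{Ylow}) with (\ref{Yup}) gives $\liminf S(0)/L^3>0$, which is chiral long range order. The theorem now has two unconditional consequences for this gauge theory. For every large $\gamma$, the massive phase at $h=0$ ends at a finite $h_c<0$, where the Polyakov loop $\ell$ obeys (\ref{main}) and is not screened. At $h=0$, the massive phase at high temperature ends at some $\gamma_c>0$, where the same holds for the polynomial $f(P)$ in the Polyakov loop.

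\section{Adjoint Representation}
\label{adjoint}

For $SU(N)$ with adjoint quarks the center symmetry is exact at $h=0$, and simulations find two separate transitions \cite{KL}. The construction of Section \ref{fundamental} is unchanged. A point with long range order of the Polyakov loop is not massive, by (\ref{decay}).

Take $s=m$ and $O=\bar\psi\psi$. If, at fixed $\beta$, the theory is massive at one quark mass and deconfined at another, then the scalar correlator obeys (\ref{main}) in between. The $\sigma$ channel can thus remain screened at deconfinement only if the boundary of the massive phase is locally independent of the quark mass. At the chiral transition, a source $h>0$ selects one of the center vacua, and the statement of Section \ref{fundamental} for the loop applies.

In the effective theory both statements are unconditional. Take (\ref{eff}) with $g_1=g_3=0$ and $\lambda,g_2,g_4>0$, so that the fields interact only through $g_2\chi^2\phi^2$. Add a quark mass term $-H\sigma$.

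First set $H=0$ and fix a source $-g_0>0$. For sufficiently negative $m^2$ there is chiral order, and we are in case (II). Increasing the source leads to a massive phase, and at its boundary $\chi$ is not screened.

Now set $g_0=0$ and fix $H>0$. For sufficiently negative $m_\chi^2$, the infrared bound and the convexity argument, applied to $\chi$, give long range order of $\chi$. As $H\to\infty$, the single site measure concentrates with vanishing width at $\chi=0$, $\pi^a=0$ and $\sigma\simeq(H/\lambda)^{1/3}$, because all curvatures there grow like $\sigma^2$. Hence $\Delta(4)\to0$. At a finite positive quark mass the massive, center symmetric phase ends, and there $\sigma$ obeys (\ref{main}). At continuous transitions, the two finite drops predicted in \cite{MST} are therefore replaced by screening masses that go to zero.

\medskip
We have shown that a field whose source moves a phase boundary must become long ranged there, with a quantitative bound that follows from reflection positivity alone. This establishes the transfer of information proposed in \cite{MST} beyond any expansion, and shows that the effect is larger than was found there.

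Some questions remain. In QCD at $\beta>0$, the existence of the massive plasma and the dependence of its boundary on $h$ are inputs, which we have proved only in the effective theory and at strong coupling. We have not determined the order of any transition or taken a continuum limit. Nor have we bounded from below the correlator in which the volume is sent to infinity before the distance. The correlator halfway across a finite box is, however, directly accessible to simulations. With $\nu\simeq3/4$, as expected for $O(4)$, part (iii) says that its maximum over the critical window falls no faster than about $L^{-3.3}$.

The results extend to imaginary chemical potential, which leaves $D'$ anti-Hermitian and the determinant nonnegative. A real chemical potential spoils the first property and is not covered by our construction.

\end{document}
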